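\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}

\title{Convex subsets of Minkowski sums of many point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Let $M_k(n)$ be the largest number of points in convex position in a Minkowski sum of $k$ planar sets of $n$ points each. It is known that $M_2(n)=\Theta(n^{4/3})$, and B\'{\i}lka et al.\ asked for the order of $M_k(n)$ when $k\geq 3$. The exponent was known to lie between $k/3$ and $2k/3$. We prove that it equals $2k/3$ for every $k$: the upper bound $O(n^{2k/3})$ is tight up to a factor $(\log n)^{k/3}$, and $M_3(n)=\Theta(n^2)$. The same bounds hold for the number of edges of a $k$-uniform hypergraph drawn in the plane with the barycenters of its edges in convex position. Asking the vertices to be in convex position too lowers the exponent by at most $2/3$, and for $k=3$ does not change the order of magnitude. Our construction also works in $\R^d$, where it gives $n^{kd/(d+1)-o(1)}$ points.
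\end{abstract}

\section{Introduction}

We call a finite set $X\subseteq\R^d$ \emph{convex} if none of its points is a convex combination of the others. The \emph{Minkowski sum} of $A_1,\ldots,A_k\subseteq\R^d$ is
\[
A_1+\cdots+A_k=\{a_1+\cdots+a_k\mid a_i\in A_i\text{ for all }i\}.
\]
Let $M^d(n_1,\ldots,n_k)$ be the maximum size of a convex subset of such a sum when $|A_i|\leq n_i$ for all $i$. If all the $n_i$ equal $n$ we write $M_k^d(n)$, and in the plane we omit the superscript.

A \emph{convex drawing} of a $k$-uniform hypergraph in $\R^d$ is an injective placement of its vertices for which the barycenters of the edges are distinct and form a convex set. The drawing is \emph{strong} if the vertices form a convex set as well. Among $k$-uniform hypergraphs on $n$ vertices, let $g_k(n,d)$ be the maximum number of edges of one with a convex drawing in $\R^d$, and $g_k^s(n)$ that of one with a strong convex drawing in the plane.

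Logarithms are natural. Unless stated otherwise, $k$ and $d$ are fixed and implicit constants may depend on them.

\subsubsection*{Previous results and related problems:}
Convex drawings of graphs and hypergraphs were introduced by Halman, Onn, and Rothblum~\cite{HOR}, in connection with convex combinatorial optimization~\cite{OR}. They asked whether $g_2(n,2)$ is linear or quadratic, and proved that $g_2^s(n)$ is linear. Garc\'{\i}a-Marco and Knauer~\cite{GMK} sharpened the latter to $g_2^s(n)\leq 2n-3$.

Eisenbrand, Pach, Rothvo{\ss}, and Sopher~\cite{EPRS} passed from graphs to Minkowski sums and proved
\begin{equation}\label{eq:two}
M(m,n)=O(m^{2/3}n^{2/3}+m+n).
\end{equation}
Swanepoel and Valtr~\cite{SV} gave a superlinear lower bound, and B\'{\i}lka et al.~\cite{Bilka} showed that \eqref{eq:two} is tight. For two convex $n$-gons the answer is $\Theta(n\log n)$, by an upper bound of Tiwary~\cite{Tiwary} and a construction of Skomra and Thomass\'e~\cite{ST}. So the orders of magnitude are known for two summands.

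B\'{\i}lka et al.\ ended their paper with the problem of determining $M_k(n)$ for $k\geq3$. Koiran, Portier, Tavenas, and Thomass\'e~\cite{KPTT} met the same problem when bounding the Newton polygons of sums of products of sparse polynomials. They obtained
\begin{equation}\label{eq:known}
n^{k/3}-1\leq M_k(n)=O(n^{2k/3}).
\end{equation}
The lower bound, for $n$ a cube, comes from writing a grid as a sum of $k$ smaller grids and selecting a parabola in it. The upper bound comes from merging the summands into two groups and applying~\eqref{eq:two}. To our knowledge the exponent had not been determined for any $k\geq3$.

In higher dimension, Mart\'{\i}nez-Sandoval and Padrol~\cite{MSP} proved that $g_k(n,d)=\Theta(n^k)$ for $d\geq k+1$, and that $g_k(n,d)=\Omega(n^{d-1})$ for $d\leq k$. An upper bound $O(n^d)$ for the latter range appeared in the journal version of their paper and was withdrawn in the corrected version.

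\subsubsection*{Our results:}
We determine the exponent in the problem of B\'{\i}lka et al. The upper bound in \eqref{eq:known} ignores the additive structure inside the two groups, but it turns out to be essentially optimal. For every $k\geq2$ we prove
\[
M_k(n)=\Omega\!\left(\frac{n^{2k/3}}{(\log n)^{k/3}}\right).
\]
More generally, for summands of arbitrary sizes with product $N$, the largest convex subset has size $N^{2/3}+\max_i n_i$ up to a polylogarithmic factor (Theorem~\ref{thm:plane}). The exponent $2k/3$ persists when $k$ grows as $n^{o(1)}$ (Theorem~\ref{thm:uniform}). For $k=3$ a second construction removes the logarithm, while for $k\geq4$ we do not know whether this is possible.

For strong drawings we show that $g_3^s(n)=\Theta(n^2)$ and that $g_k^s(n)\geq n^{(2k-2)/3-o(1)}$ (Theorems~\ref{thm:three} and~\ref{thm:strong}). Thus convex position of the vertices, which reduces $n^{4/3}$ to a linear bound for graphs, never costs more than a factor $n^{2/3+o(1)}$. For $3\leq d\leq k$ we prove $M_k^d(n)\geq n^{kd/(d+1)-o(1)}$ and an upper bound that does not match it (Theorem~\ref{thm:space}).

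As in~\cite{KPTT}, our convex sets lie on a parabola, and we choose among parallel copies of it by the pigeonhole principle, in the manner of Behrend~\cite{Behrend}. The new ingredient is to use rational points with varying prime denominators. Partial fractions then split the mixed terms of a square among the summands.

\section{Minkowski sums}

We first describe the construction, which is the same in every dimension. Then we compare it with upper bounds, in the plane and in $\R^d$.

\subsection{A construction from partial fractions}

Write points of $\R^d$ as $(x,y)$ with $x\in\R^{d-1}$ and $y\in\R$, and let $p(x)=(x,\|x\|^2)$. The point $p(x_0)$ is the unique minimizer of $y-2\langle x_0,x\rangle$ on the paraboloid $p(\R^{d-1})$. Hence every finite subset of a translate of this paraboloid is convex.

Here is the idea in the plane. A point of a summand is given by three integers of size at most $Q$: a denominator $q$, a numerator $a$, and a correction $s$. So a summand has about $Q^3$ points. The abscissa of a sum remembers all the $q$ and all the $a$, and therefore takes about $Q^{2k}$ values. Whatever these are, the corrections can be chosen so as to move the sum onto one of $k^2$ parabolas.

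\begin{lemma}\label{lem:crt}
Let $q_1,\ldots,q_k$ be distinct primes with product $D$, and let $w\in\frac1D\Z$. There is exactly one tuple of integers $0\leq s_i<q_i$ such that $w-\sum_i s_i/q_i\in\Z$.
\end{lemma}
\begin{proof}
The integer $D\sum_j s_j/q_j$ is congruent to $s_iD/q_i$ modulo $q_i$, and $D/q_i$ is invertible modulo $q_i$. So the $D$ possible tuples give $D$ different elements of $\frac1D\Z/\Z$, and this group has no others.
\end{proof}

\begin{definition}\label{def:pattern}
Let $d\geq2$, and let $R_1,\ldots,R_k$ be pairwise disjoint, non-empty, finite sets of primes. For a prime $q$ put $U(q)=\{0,\ldots,q-1\}^{d-1}\setminus\{0\}$. A \emph{pattern} is a tuple $\sigma=((q_1,a_1),\ldots,(q_k,a_k))$ with $q_i\in R_i$ and $a_i\in U(q_i)$. Its \emph{value} is $x(\sigma)=\sum_i a_i/q_i\in\R^{d-1}$.
\end{definition}

There are $\prod_i\sum_{q\in R_i}(q^{d-1}-1)$ patterns.

\begin{lemma}\label{lem:distinct}
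The values of distinct patterns are distinct modulo $\Z^{d-1}$.
\end{lemma}
\begin{proof}
Write $x(\sigma)$ as a sum of fractions, one for each prime of $R_1\cup\cdots\cup R_k$, giving numerator $0$ to the primes that $\sigma$ does not use. By Lemma~\ref{lem:crt}, applied in each coordinate, the class of $x(\sigma)$ modulo $\Z^{d-1}$ determines all these numerators. Now $q_i$ is the only prime of $R_i$ with a non-zero numerator, and that numerator is $a_i$.
\end{proof}

\begin{definition}\label{def:A}
For a finite set $R$ of primes, let
\[
A(R)=\left\{\Bigl(\frac aq,\ \frac{\|a\|^2}{q^2}+\frac sq\Bigr)\ \middle|\ q\in R,\ a\in U(q),\ s\in\{0,\ldots,q-1\}\right\}\subseteq\R^d.
\]
This set has at most $\sum_{q\in R}q^d$ points.
\end{definition}

\begin{proposition}\label{prop:core}
For $R_1,\ldots,R_k$ as in Definition~\ref{def:pattern}, the sum $A(R_1)+\cdots+A(R_k)$ has a convex subset of size at least
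\[
\frac{1}{(d-1)k^2}\prod_{i=1}^k\sum_{q\in R_i}(q^{d-1}-1).
\]
\end{proposition}
\begin{proof}
Take a pattern $\sigma=((q_1,a_1),\ldots,(q_k,a_k))$ and let $x=x(\sigma)$. The mixed terms of $\|x\|^2$ add up to
\[
w=\|x\|^2-\sum_{i}\frac{\|a_i\|^2}{q_i^2}=2\sum_{i<j}\frac{\langle a_i,a_j\rangle}{q_iq_j}.
\]
No prime appears squared on the right, so $w\in\frac1D\Z$ with $D=q_1\cdots q_k$. Lemma~\ref{lem:crt} gives integers $0\leq s_i<q_i$ for which $\ell(\sigma)=w-\sum_i s_i/q_i$ is an integer. Therefore $A(R_1)+\cdots+A(R_k)$ contains the point
\begin{equation}\label{eq:sum}
\sum_{i=1}^k\Bigl(\frac{a_i}{q_i},\ \frac{\|a_i\|^2}{q_i^2}+\frac{s_i}{q_i}\Bigr)=\bigl(x,\ \|x\|^2-\ell(\sigma)\bigr).
\end{equation}

All coordinates of $a_i/q_i$ lie in $[0,1)$, so $0\leq w\leq(d-1)k(k-1)$. Also $0\leq\sum_i s_i/q_i<k$. It follows that $-k<\ell(\sigma)\leq(d-1)k(k-1)$, which leaves at most $(d-1)k^2$ possibilities for $\ell(\sigma)$. Let $\ell$ be the most frequent one. The patterns with $\ell(\sigma)=\ell$ give points \eqref{eq:sum} on the paraboloid $y=\|x\|^2-\ell$, and these points are distinct by Lemma~\ref{lem:distinct}.
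\end{proof}

For example, the planar pattern $((3,1),(5,2))$ has $x=\frac{11}{15}$ and $w=\frac4{15}=\frac23+\frac35-1$. Accordingly, $(\frac13,\frac19+\frac23)+(\frac25,\frac4{25}+\frac35)=(x,x^2+1)$.

\begin{theorem}\label{thm:lower}
For $d,k\geq2$ and $n_1,\ldots,n_k\geq2$ we have
\[
M^d(n_1,\ldots,n_k)=\Omega\!\left(\prod_{i=1}^k\Bigl(\frac{n_i^d}{\log n_i}\Bigr)^{1/(d+1)}\right).
\]
\end{theorem}
\begin{proof}
List the primes in increasing order and distribute them cyclically into $k$ classes. Define $Q_i$ by $Q_i^{d+1}=n_i\log n_i/(d+1)$, and let $R_i$ be the set of primes of class $i$ in $(Q_i/2,Q_i]$. These sets are pairwise disjoint. As $n_i\to\infty$ we have $\log Q_i\sim\log n_i/(d+1)$, so the prime number theorem gives
\[
|R_i|\,Q_i^d\sim\frac{Q_i^{d+1}}{2k\log Q_i}\sim\frac{n_i}{2k}.
\]
Hence there is an $n_0=n_0(k,d)$ such that, whenever $n_i\geq n_0$, we have $|A(R_i)|\leq n_i$ and
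\[
\sum_{q\in R_i}(q^{d-1}-1)=\Omega\bigl(|R_i|\,Q_i^{d-1}\bigr)=\Omega\Bigl(\frac{n_i}{Q_i}\Bigr)=\Omega\!\left(\Bigl(\frac{n_i^d}{\log n_i}\Bigr)^{1/(d+1)}\right).
\]
Apply Proposition~\ref{prop:core} to the indices with $n_i\geq n_0$, if there are any, and take the summand $\{0\}$ for every other index. The other indices contribute only a bounded factor to the product in the statement.
\end{proof}

\subsection{Bounds in the plane}

We can now prove our main result. The upper bound is the grouping argument of~\cite{KPTT}, adapted to unequal sizes.

\begin{theorem}\label{thm:plane}
There is an absolute constant $C$, and for every $k\geq2$ a constant $c_k>0$, such that for all $n_1,\ldots,n_k\geq2$ with product $N$,
\[
c_k\Bigl(\frac{N^{2/3}}{(\log N)^{k/3}}+\max_i n_i\Bigr)\leq M(n_1,\ldots,n_k)\leq C\bigl(N^{2/3}+\max_i n_i\bigr).
\]
In particular,
\[
c_k'\,\frac{n^{2k/3}}{(\log n)^{k/3}}\leq M_k(n)\leq 2Cn^{2k/3}
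\]
for some $c_k'>0$ and all $n\geq2$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:lower} with $d=2$ gives $M(n_1,\ldots,n_k)=\Omega(N^{2/3}/(\log N)^{k/3})$. Taking one summand to be a convex $n_i$-gon and the others to be single points gives $M(n_1,\ldots,n_k)\geq n_i$.

For the upper bound we choose a set $I$ of indices. If some $n_i$ is at least $N^{1/3}$, let $I=\{i\}$. Otherwise, let $I$ be the shortest initial segment with $\prod_{i\in I}n_i\geq N^{1/3}$; this product is then less than $N^{2/3}$. Put $A=\sum_{i\in I}A_i$ and $B=\sum_{i\notin I}A_i$. In both cases $|A|\leq\max(N^{2/3},\max_i n_i)$, $|B|\leq N^{2/3}$ and $|A||B|\leq N$. The bound follows from \eqref{eq:two} applied to $A+B$.
\end{proof}

In the application to Newton polygons in~\cite{KPTT} the number of summands is unbounded, but of order $n^{o(1)}$. The construction covers this range too.

\begin{theorem}\label{thm:uniform}
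There is an absolute constant $n_0$ such that for all $n\geq n_0$ and $2\leq k\leq n^{1/3}$,
\[
M_k(n)\geq\Bigl(\frac{n^2}{2^{18}\,k\log n}\Bigr)^{k/3}.
\]
In particular, $M_k(n)=n^{(2/3-o(1))k}$ whenever $2\leq k\leq n^{o(1)}$.
\end{theorem}
\begin{proof}
Let $Q=2(kn\log n)^{1/3}$ and $r=\lfloor n/Q^2\rfloor$. For large $n$ we have $Q^2\leq4n^{8/9}(\log n)^{2/3}\leq n$, and so $r\geq n/(2Q^2)$. For large $n$ the number of primes in $(Q/2,Q]$ is at least
\[
\frac{Q}{3\log Q}\geq\frac{Q}{3\log n}=\frac{8kn}{3Q^2}\geq kr.
\]
Choose disjoint sets $R_1,\ldots,R_k$ of $r$ such primes each. Then $|A(R_i)|\leq rQ^2\leq n$ and $\sum_{q\in R_i}(q-1)\geq rQ/4\geq n/(8Q)$. Proposition~\ref{prop:core} and $k^2\leq4^k$ give $M_k(n)\geq(n/(32Q))^k$, which is the stated bound. The last assertion follows because the constant $C$ in Theorem~\ref{thm:plane} is absolute.
\end{proof}

The bound of~\cite{KPTT} for Newton polygons uses only that the vertices coming from one product form a convex subset of the sum of the supports of its factors. By Theorem~\ref{thm:uniform}, no argument using only this fact can lower their exponent.

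The logarithm in Theorem~\ref{thm:plane} comes from the density of the primes, and allowing all denominators up to $Q$ would not remove it. Only $o(Q^k)$ integers are products of $k$ factors of size at most $Q$ (this is Erd\H{o}s's multiplication table problem, see~\cite{Ford}), so there would be only $o(Q^{2k})$ abscissae. The logarithm is not needed for $k=2$ by~\cite{Bilka}, nor for $k=3$ by Theorem~\ref{thm:three} below.

\begin{question}
Is $M_k(n)=\Theta(n^{2k/3})$ for $k\geq4$?
\end{question}

\subsection{Bounds in higher dimension}

For $d\geq3$ we complement Theorem~\ref{thm:lower} with an upper bound. It follows the induction in Erd\H{o}s's theorem on complete partite hypergraphs~\cite{Erdos}, with the planar bound as base case.

\begin{lemma}\label{lem:project}
Let $X\subseteq\R^d$ be convex, let $v\neq0$, and let $\pi:\R^d\to\R^{d-1}$ be a linear map with kernel $\R v$. Put $X_v=\{x\in X\mid x+v\in X\}$. Then $\pi$ is injective on $X_v$ and $\pi(X_v)$ is convex.
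\end{lemma}
\begin{proof}
If either claim fails, there are $x\in X_v$ and $y\in\conv(X_v\setminus\{x\})$ with $\pi(y)=\pi(x)$. Write $y=x+tv$, and note that both $y$ and $y+v$ lie in $\conv X$. If $t=0$, then $x$ is a convex combination of other points of $X$. If $t<0$, then $x$ lies strictly between $y$ and $x+v$. If $t>0$, then $x+v$ lies strictly between $x$ and $y+v$. Each case contradicts the fact that $x$ and $x+v$ are vertices of $\conv X$.
\end{proof}

\begin{theorem}\label{thm:space}
Let $2\leq d\leq k$ and $\delta=(k-d+2)/(2^d-1)$. Then
\[
M_k^d(n)=\Omega\!\left(\frac{n^{kd/(d+1)}}{(\log n)^{k/(d+1)}}\right)\qquad\text{and}\qquad M_k^d(n)=O(n^{k-\delta}).
\]
\end{theorem}
\begin{proof}
The lower bound is a case of Theorem~\ref{thm:lower}. We prove the upper bound by induction on $d$, the case $d=2$ being Theorem~\ref{thm:plane}. Let $d\geq3$, $j=\lceil\delta\rceil$ and $k'=k-j$. Since $j<\delta+1$,
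\[
k'-(d-1)+2>k-d+2-\delta=(2^d-2)\delta\geq\tfrac{12}{7}.
\]
The left side is an integer, so $k'\geq d-1$ and the induction hypothesis applies. Dividing the first inequality by $2^{d-1}-1$ shows that it gives
\begin{equation}\label{eq:ind}
M_{k'}^{d-1}(n)=O(n^{k'-2\delta}).
\end{equation}

Let $X\subseteq A_1+\cdots+A_k$ be convex, where $|A_i|\leq n$. Let $A$ be the sum of the first $k'$ summands and $B$ the sum of the last $j$. Fix one representation $a+b$, with $a\in A$ and $b\in B$, for each point of $X$. Let $\deg(a)$ be the number of these representations that use $a$.

Consider distinct $b,b'\in B$ and put $v=b'-b$. If both $a+b$ and $a+b'$ lie in $X$, then $a+b\in X_v$. By Lemma~\ref{lem:project}, these points $a+b$ project injectively onto a convex subset of $\pi(A_1)+\cdots+\pi(A_{k'})+\pi(b)$. So there are at most $M_{k'}^{d-1}(n)$ such $a\in A$. Summing over the pairs $(b,b')$ yields
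\[
\sum_{a\in A}\deg(a)(\deg(a)-1)\leq n^{2j}M_{k'}^{d-1}(n).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:ind},
\[
|X|^2\leq n^{k'}\sum_{a\in A}\deg(a)^2\leq n^{k'}|X|+O(n^{2k-2\delta}).
\]
As $k'\leq k-\delta$, we conclude that $|X|=O(n^{k-\delta})$.
\end{proof}

\begin{question}
Is $M_k^d(n)=n^{kd/(d+1)+o(1)}$ for all $d\geq3$ and $k\geq d+1$?
\end{question}

\section{Hypergraph drawings}

We translate the above bounds to convex drawings, and then show how much of them survives in strong drawings.

\subsection{Bounds on numbers of edges}

\begin{corollary}\label{cor:hyper}
For $2\leq d\leq k$, both bounds of Theorem~\ref{thm:space} hold for $g_k(n,d)$. In particular, $g_k(n,2)=n^{2k/3-o(1)}$ for every $k\geq2$.
\end{corollary}
\begin{proof}
It suffices to check that $M_k^d(\lfloor n/k\rfloor)\leq g_k(n,d)\leq M_k^d(n)$. In a convex drawing with vertex set $V$, the barycenters multiplied by $k$ form a convex subset of the sum of $k$ copies of $V$. This is the second inequality. For the first, let $X\subseteq A_1+\cdots+A_k$ be convex. After translating the summands we may assume that they are disjoint. Take their union as vertex set, with isolated vertices added if necessary. For each $x\in X$ choose one representation $x=a_1+\cdots+a_k$ and make $\{a_1,\ldots,a_k\}$ an edge. The barycenters form the convex set $\frac1kX$.
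\end{proof}

Since $kd/(d+1)>d-1$ for $k\geq d$, this improves the lower bound of~\cite{MSP} for all $2\leq d\leq k$. It also shows that the withdrawn bound $O(n^d)$ fails for every $k\geq d+2$.

\subsection{Vertices in convex position}

From now on $d=2$, and all vertices will lie on the parabola $p(x)=(x,x^2)$. For $k=3$ we use the classical observation that non-zero reals with $\frac1\alpha+\frac1\beta+\frac1\gamma=0$ satisfy $\alpha\beta+\beta\gamma+\gamma\alpha=0$, and therefore
\begin{equation}\label{eq:triple}
p(\alpha)+p(\beta)+p(\gamma)=p(\alpha+\beta+\gamma).
\end{equation}

\begin{definition}
For $m\geq2$, let $T_m$ be the $3$-uniform hypergraph with vertices $u_1,\ldots,u_m$ and $v_3,\ldots,v_{2m-1}$, and with edges $\{u_i,u_j,v_{i+j}\}$ for $1\leq i<j\leq m$. It has $3m-3$ vertices and $\binom m2$ edges.
\end{definition}

\begin{theorem}\label{thm:three}
For every $m\geq2$, the hypergraph $T_m$ has a strong convex drawing in the plane. For every $n\geq3$,
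\[
\binom{\lfloor n/3\rfloor+1}{2}\leq g_3^s(n)\leq\frac{n(2n-5)}{3}.
\]
In particular, $M_3(n)=\Theta(n^2)$, and this order is attained by three copies of one convex $n$-gon.
\end{theorem}
\begin{proof}
For a parameter $\theta>0$, place $u_i$ at $p(1/(\theta+i))$ and $v_l$ at $p(-1/(2\theta+l))$. These are distinct points of the parabola. By \eqref{eq:triple}, the vertices of the edge $\{u_i,u_j,v_{i+j}\}$ add up to $p(f_{ij}(\theta))$, where
\[
f_{ij}(\theta)=\frac1{\theta+i}+\frac1{\theta+j}-\frac1{2\theta+i+j}.
\]
The largest pole of $f_{ij}$ is $-i$ and the smallest is $-j$, so these rational functions are pairwise different. For all but finitely many $\theta$ their values are pairwise different too. For such a $\theta$ the barycenters are distinct points of a parabola, and the drawing is a strong convex drawing. The lower bound follows by taking $m=\lfloor n/3\rfloor+1$ and adding isolated vertices on the parabola.

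For the upper bound, fix a vertex $z$ of a strong convex drawing and consider the graph of all pairs $xy$ such that $\{x,y,z\}$ is an edge. Its $n-1$ vertices form a convex set. The midpoints of its edges are the images of the corresponding barycenters under $b\mapsto(3b-z)/2$, so they are distinct and form a convex set. A graph on $n'\geq2$ vertices drawn in this way has at most $2n'-3$ edges~\cite[Theorem~2]{GMK}. Thus every vertex lies in at most $2n-5$ edges.

Finally, $g_3^s(n)\leq M_3(n)=O(n^2)$ by Theorem~\ref{thm:plane}.
\end{proof}

For larger $k$ we return to patterns. The correction $s/q$ in Definition~\ref{def:A} moves a point off the parabola. Modulo $\Z^2$, we can obtain the same effect by sliding the point along the parabola by an integer.

\begin{theorem}\label{thm:strong}
For every $k\geq2$,
\[
g_k^s(n)=\Omega\!\left(\frac{n^{(2k-2)/3}}{(\log n)^{(k+2)/3}}\right)\qquad\text{and}\qquad g_k^s(n)=O(n^{2k/3}).
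\]
\end{theorem}
\begin{proof}
The upper bound follows from Corollary~\ref{cor:hyper}. For the lower bound let $n$ be large and $Q=\lfloor(n\log n/3)^{1/3}\rfloor$. Let $R$ be the set of primes in $(Q/2,Q]$. They are all odd, and $|R|\,Q^2\sim n/2$ by the prime number theorem. Split $R$ into sets $R_1,\ldots,R_k$ whose sizes differ by at most one. Then there are $\Omega((n/Q)^k)$ patterns. As vertex set we take
\[
V=\{p(m+a/q)\mid q\in R,\ a\in\{1,\ldots,q-1\},\ m\in\{0,\ldots,q-1\}\}.
\]
This is a convex set of at most $|R|\,Q^2\leq n$ points, and we complete it to $n$ points on the parabola.

Consider a pattern $\sigma=((q_1,a_1),\ldots,(q_k,a_k))$ and an integer $0\leq c<Q$, and put $\xi=c+x(\sigma)$. By Lemma~\ref{lem:distinct}, different pairs $(\sigma,c)$ give different $\xi$. Expanding the square shows that $\xi^2-\sum_i a_i^2/q_i^2\in\frac1D\Z$, where $D=q_1\cdots q_k$. So Lemma~\ref{lem:crt} gives integers $s_i$ with
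\[
\xi^2\equiv\sum_{i=1}^k\Bigl(\frac{a_i^2}{q_i^2}+\frac{s_i}{q_i}\Bigr)\pmod{\Z}.
\]
As $2a_i$ is invertible modulo $q_i$, there is an integer $0\leq m_i<q_i$ with $2a_im_i\equiv s_i\pmod{q_i}$. Put $x_i=m_i+a_i/q_i$. The points $p(x_i)$ belong to $V$, and they are distinct because the $x_i$ have different denominators. Moreover,
\[
x_i^2=m_i^2+\frac{2a_im_i}{q_i}+\frac{a_i^2}{q_i^2}\equiv\frac{s_i}{q_i}+\frac{a_i^2}{q_i^2}\pmod{\Z}.
\]
It follows that
\[
z(\sigma,c)=p(x_1)+\cdots+p(x_k)-p(\xi)
\]
is a point of $\Z^2$. Since $0<x_i<Q$ and $0<\xi<Q+k$, its coordinates are $O(Q)$ and $O(Q^2)$, so it takes $O(Q^3)$ values.

There are $\Omega(Q(n/Q)^k)$ pairs $(\sigma,c)$. Hence some value $z$ is taken by $\Omega(n^k/Q^{k+2})$ of them. For each of these pairs make $\{p(x_1),\ldots,p(x_k)\}$ an edge. Its barycenter is $\frac1k(p(\xi)+z)$, so the barycenters are distinct points of one parabola. Substituting the value of $Q$ gives the stated number of edges.
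\end{proof}

\begin{question}
For $k\geq4$, where between $(2k-2)/3$ and $2k/3$ does the exponent of $g_k^s(n)$ lie?
\end{question}

\section{Conclusions}

We have shown that the largest convex subset of a sum of $k$ planar $n$-point sets has $n^{2k/3-o(1)}$ points, and that the same is true for the number of edges in a convex drawing of a $k$-uniform hypergraph. So the exponent given by the bound for two summands is correct for any fixed number of summands. For $k\geq4$ a factor $(\log n)^{k/3}$ remains undecided.

Two larger gaps are left. For strong drawings the order of magnitude is now known for $k=2$ and $k=3$, and for larger $k$ the exponent is known to within $2/3$. In dimension $d\geq3$, the exponent per summand lies between $1-\frac1{d+1}$ and $1-\frac1{2^d-1}$ in the limit of many summands. These two values coincide in the plane, and it would be interesting to know whether the first is correct in $\R^3$.

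\end{document}
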